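# Algebraic independence of Drinfeld periods and logarithms from one singular matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof, in full generality, of the Chang–Papanikolas theorem on periods, logarithms and quasi-logarithms of Drinfeld modules. A pole of the Anderson generating functions puts a matrix of corank one in the Zariski closure of their difference Galois group. A dimension count then shows that the group is large. This replaces Pink's open image theorem, the analysis of extensions of $t$-motives, and Conrad's treatment of inseparable endomorphisms. The only transcendence result used is the Anderson–Brownawell–Papanikolas criterion.

## 1. Introduction

### The theorem

Let $k$ be a global function field of characteristic $p$ with constant field $\mathbb F_q$. Fix a place $\infty$, and let $A$ be the ring of functions regular away from $\infty$. Let $C$ be the completed algebraic closure of $k_\infty$, let $\bar k$ be the algebraic closure of $k$ in $C$, and let $\tau$ be the $q$-th power map.

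Let $\rho:A\to C[\tau]$ be a Drinfeld module of rank $r$ and generic characteristic. Write $\exp(z)=\sum_{i\ge0}\alpha_iz^{q^i}$, with $\alpha_0=1$, for its exponential, and put $\Lambda=\ker\exp$. The ring $\operatorname{End}(\rho)=\{c\in C:c\Lambda\subseteq\Lambda\}$ has fraction field
$$K=\{c\in C: c\cdot k\Lambda\subseteq k\Lambda\}.$$

A *biderivation* is an $\mathbb F_q$-linear map $\delta:A\to C[\tau]\tau$ with $\delta_{ab}=a\delta_b+\delta_a\rho_b$. Its *quasi-periodic function* is the unique entire series $F_\delta(z)=\sum_{i\ge1}c_iz^{q^i}$ satisfying
$$F_\delta(az)-aF_\delta(z)=\delta_a(\exp z)\qquad(a\in A).\tag{1}$$
The space $H_{\rm DR}(\rho)$ consists of the biderivations modulo those of the form $a\mapsto\beta\rho_a-a\beta$ with $\beta\in C[\tau]\tau$. It has dimension $r$. See [Gek, Go] for this background.

**Theorem 1 (Chang–Papanikolas [CP2]).** *Suppose that $\rho$ is defined over $\bar k$. Let $\delta_1,\dots,\delta_h$ be biderivations defined over $\bar k$ whose classes in $H_{\rm DR}(\rho)$ are linearly independent. Let $u_1,\dots,u_n\in C$ be linearly independent over $K$, with $\exp(u_i)\in\bar k$. Then the $hn$ numbers $F_{\delta_j}(u_i)$ are algebraically independent over $\bar k$.*

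**Corollary 2.** *Under these hypotheses:*

1. *The logarithms $u_1,\dots,u_n$ are algebraically independent over $\bar k$.*
2. *If $h=r$, the periods and quasi-periods $F_{\delta_j}(\omega)$, for $\omega\in\Lambda$, generate a field of transcendence degree $r^2/[K:k]$ over $\bar k$.*

Together these are the three main theorems of [CP2].

### Previous work

Yu proved transcendence and linear independence of Drinfeld logarithms [Y1, Y2]. Papanikolas proved their algebraic independence for the Carlitz module [Pa], a case recently reproved by Estienne using Mahler's method [E]. Rank two, without complex multiplication and in odd characteristic, was treated in [CP1].

The only earlier proof of the full theorem that I know is that of [CP2]. It uses Papanikolas's Tannakian theory, which rests on the criterion of [ABP], to reduce to the computation of a Galois group. That computation has three parts:

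- For periods, it uses Pink's open image theorem for the Galois action on the Tate module [P1].
- For logarithms, it proves the independence of certain classes in an Ext group of $t$-motives and applies an argument of Hardouin.
- For inseparable $K/k$, it uses Conrad's appendix on subgroups of semidirect products.

The period case can also be approached through Pink's Hodge structures and the function field Hodge conjecture [P2, HJ]. For later extensions to hyperderivatives, see [N, MN].

### What is new

The contribution of this paper is the proof. All three parts above are replaced by Proposition 4, an elementary statement about matrix groups, and a direct verification of its hypotheses. Periods and logarithms are treated together, and inseparability requires no separate argument. No Galois representations, Tannakian categories or structure theory of algebraic groups occur.

Section 2 proves the statement about groups. Section 3 deduces that Anderson generating functions are algebraically independent, with no algebraicity assumption on $\rho$ or $\exp(u_i)$. Section 4 passes from functions to values using [ABP], which the original proof also needs. Otherwise we use only the basic theory of Drinfeld modules and textbook algebra and algebraic geometry.

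Several ingredients are borrowed. The generating functions are Anderson's [A], and the matrix formed from them follows [Pe, CP2]. The construction of the group is Papanikolas's [Pa]; we prove the part we need. The idea that Hodge type $(1,0,\dots,0)$ forces a large group goes back to Serre [S] and, for Drinfeld modules, to Pink [P1, P2]. Here a singular matrix takes the place of the Hodge cocharacter.

## 2. Groups with a matrix of corank one in their closure

In this section $C$ is any algebraically closed field. Closures of matrix groups are Zariski closures in the space of *all* matrices. For a vector $b$ and a linear form $\lambda$, we write $b\lambda$ for the endomorphism $w\mapsto\lambda(w)b$.

**Lemma 3.** *Let $W$ be a finite-dimensional $C$-vector space and $H\subseteq\mathrm{GL}(W)$ a connected algebraic group. Suppose that $g\in\overline H$ has kernel a line $Ca$ and image a hyperplane $\ker\lambda$. Put*
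$$Y=\overline{C^\times Ha}\subseteq W,\qquad B=\{b\in W:1+b\lambda\in H\}.$$

*(i) We have $\dim B\ge\dim Y$.*

*(ii) If $H$ acts irreducibly on $W$, then $Y=W$.*

*Proof.* (i) The stabilizer of $g$ under left multiplication by $H$ is $1+B\lambda$. Hence $\dim Hg=\dim H-\dim B$.

The morphism $x\mapsto\ker x$ maps the double orbit $HgH$ onto the orbit $H[a]\subseteq\mathbb P(W)$, which has dimension $\dim Y-1$. Each fibre contains a translate $Hgh$ of $Hg$. On the other hand, $HgH$ lies in the proper closed subset $\{\det=0\}$ of the irreducible variety $\overline H$. Therefore
$$(\dim Y-1)+(\dim H-\dim B)\le\dim HgH\le\dim H-1,$$
which proves (i).

(ii) The cone $Y$ is irreducible and $H$-stable, and so spans $W$. If it is a line, we are done. Otherwise, since $\lambda$ does not vanish identically on $Y$, there are distinct $y,y'\in Y$ with $\lambda(y)=\lambda(y')=1$.

We have $y+B=(1+B\lambda)y\subseteq Y$, so (i) gives $y+\overline B=Y$. Likewise $y'+\overline B=Y$. Thus the additive group $T=\{w\in W:Y+w=Y\}$ contains $y'-y\ne0$. It is stable under $C^\times$ and $H$, because $Y$ is. So $T$ is a nonzero subrepresentation. Hence $T=W$ and $Y=W$. ∎

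Now let $Q$ be a subfield of $C$, possibly imperfect. A subscript denotes extension of scalars from $Q$. Let $N=d+n$ and $V=Q^d\times0\subseteq Q^N$. Let
$$\ell=(\omega_1,\dots,\omega_d,u_1,\dots,u_n)$$
be a linear form on $C^N$ whose restriction $\ell_0$ to $V_C$ is nonzero. Let $\pi$ send an $N\times N$ matrix to its upper right $d\times n$ block.

**Proposition 4.** *Let $G\subseteq\mathrm{GL}_N$ be a smooth connected $Q$-group consisting of block matrices $\left(\begin{smallmatrix}*&*\\0&1_n\end{smallmatrix}\right)$. Assume that:*

*(a) $\overline{G(C)}$ contains a matrix $g$ with image $\ker\ell$;*

*(b) the only $G$-stable $Q$-subspaces of $V$ are $0$ and $V$;*

*(c) $u_1,\dots,u_n$ are linearly independent over the field $K=\{c\in C:c\,\ell(V)\subseteq\ell(V)\}$.*

*Then $\pi:G\to\mathrm{Mat}_{d\times n}$ is dominant.*

*Proof.* The matrix $g$ has the same block shape as the elements of $G$. So its kernel $Ca$ lies in $V_C$, and $g_0=g|_{V_C}$ has image $\ker\ell_0$.

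*Step 1: an irreducible subspace $S\subseteq V_C$.* Let $R\subseteq\operatorname{End}_Q(V)$ be the smallest $Q$-subspace through which the restriction morphism $G\to\operatorname{End}(V)$ factors. Since $G_C$ is reduced, $R_C$ is spanned by the restrictions of the elements of $G(C)$. Thus $R$ is an algebra, and $g_0\in R_C$. By (b), $V$ is a simple $R$-module. By the theorems of Schur and Wedderburn, $D=\operatorname{End}_R(V)$ is a division ring and $R=\operatorname{End}_D(V)$.

Every $e\in D$ commutes with $g_0$, and so preserves its image $\ker\ell_0$. Hence $\ell_0e=\chi(e)\ell_0$ for some $\chi(e)\in C$. Since $eV\subseteq V$, we have $\chi(e)\in K$. The homomorphism $\chi$ therefore identifies $D$ with a subfield of $K$. Put
$$S=\{v\in V_C:ev=\chi(e)v\text{ for all }e\in D\}.$$
Write $V^*=\operatorname{Hom}_Q(V,Q)$. The annihilator of $S$ in $V^*\otimes_QC$ is spanned by the elements $\mu e\otimes1-\mu\otimes\chi(e)$. Thus
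$$\operatorname{Hom}_C(S,C)=V^*\otimes_DC.\tag{2}$$
By transposition, $R$ induces all $D$-linear endomorphisms of $V^*$. So $R_C$ induces all endomorphisms of the space (2), and $G(C)$ acts irreducibly on $S$.

*Step 2: $S\ell\subseteq(\operatorname{Lie}G)_C$.* First observe that
$$b\in V_C,\quad b\ell_0\in R_C\quad\Longrightarrow\quad b\in S.\tag{3}$$
Indeed, for $e\in D$ we then have $(eb)\ell_0=b\ell_0e=\chi(e)b\ell_0$.

The adjugate of $g_0$ is a polynomial in $g_0$ and a nonzero multiple of $a\ell_0$. So $a\in S$ by (3), and $g|_S$ has corank one. Lemma 3(ii), applied to the image of $G(C)$ in $\mathrm{GL}(S)$, shows that $C^\times G(C)a$ is dense in $S$.

Now apply Lemma 3(i) to $G(C)$ acting on $C^N$. It shows that $B=\{b:1+b\ell\in G(C)\}$ has dimension at least $\dim S$. The block shape gives $B\subseteq V_C$, and then (3) gives $B\subseteq S$. Hence $B$ is dense in $S$, and $1+S\ell\subseteq\overline{G(C)}$. Taking tangent spaces at $1$ proves the claim.

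*Step 3: rationality.* Identify $\mathrm{Mat}_{d\times n}(Q)$ with $V^n$. Suppose that $(\mu_1,\dots,\mu_n)\in(V^*)^n$ annihilates the $Q$-subspace $\pi(\operatorname{Lie}G)$. Since $\pi(b\ell)=(u_1b,\dots,u_nb)$, Step 2 shows that $\sum u_i\mu_i$ vanishes on $S$. By (2),
$$\sum_i\mu_i\otimes u_i=0\quad\text{in }V^*\otimes_DC.$$
The $u_i$ are linearly independent over $D$ by (c), so all $\mu_i$ vanish. Thus the differential of $\pi$ at $1$ is surjective. As $G$ is smooth, $\pi$ is dominant. ∎

## 3. Independence of the generating functions

Return to the notation of the introduction. Fix any nonconstant $\theta\in A$ and write
$$\rho_\theta=\theta+\kappa_1\tau+\dots+\kappa_d\tau^d,\qquad\kappa_d\ne0.$$
Then $\Lambda$ is free of rank $d$ over $\mathbb F_q[\theta]$. Choose a basis $\omega_1,\dots,\omega_d$.

Let $t$ be a variable, and put $Q=\mathbb F_q(t)$ and $E=C(t)$. Let $\mathbb L\subseteq C(\!(t)\!)$ be the field of meromorphic functions on $C$, that is, the fraction field of the entire series. Let $\mathbb T$ be the ring of series converging on $|t|\le1$. The *twists* of $f=\sum c_it^i$ are $f^{(j)}=\sum c_i^{q^j}t^i$, for $j\in\mathbb Z$. Twisting is an automorphism of $\mathbb L$, and we apply it entrywise to matrices.

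The *Anderson generating function* of $w\in C$ is $f_w=\sum_{i\ge0}\exp(w/\theta^{i+1})t^i$. Summing geometric series gives
$$f_w^{(j)}=\sum_{m\ge j}\frac{\alpha_{m-j}^{q^j}\,w^{q^m}}{\theta^{q^m}-t}\in\mathbb L\cap\mathbb T\qquad(j\ge0).\tag{4}$$
The identity $\exp(\theta z)=\rho_\theta(\exp z)$ gives
$$\kappa_1f_w^{(1)}+\dots+\kappa_df_w^{(d)}=(t-\theta)f_w+\exp(w).\tag{5}$$
We also use the entire function
$$\Omega=(-\theta)^{-q/(q-1)}\prod_{m\ge1}\bigl(1-t/\theta^{q^m}\bigr),$$
which satisfies $\Omega^{(-1)}=(t-\theta)\Omega$.

**Theorem 5.** *If $u_1,\dots,u_n\in C$ are linearly independent over $K$, then the $dn$ functions $f_{u_i}^{(j)}$, for $0\le j<d$, are algebraically independent over $C(t)$.*

We need three standard facts.

**Lemma 6.** *(i) The subfield of $\mathbb L$ fixed by twisting is $Q$.*

*(ii) If $W$ is a $Q$-vector space, every twist-stable $\mathbb L$-subspace of $\mathbb L\otimes_QW$ is spanned by elements of $W$.*

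*(iii) The extension $\mathbb L/E$ is regular, that is, linearly disjoint from $\bar E$.*

*Proof.* (i) Let $f$ be fixed. The polynomials $P\in C[t]$ with $Pf\in\mathbb T$ form a nonzero twist-stable ideal. Its monic generator $P$ therefore lies in $\mathbb F_q[t]$. Then $Pf\in\mathbb T\cap\mathbb F_q[\![t]\!]=\mathbb F_q[t]$.

(ii) Choose a basis of $W$. The subspace is spanned by its nonzero vectors $v$ of inclusion-minimal support, each scaled to have a coordinate equal to $1$. For such a vector, $v^{(1)}-v$ has smaller support and so vanishes. Now use (i).

(iii) A meromorphic function integral over $C[t]$ has no poles and has polynomial growth. It is therefore a polynomial, so $E$ is algebraically closed in $\mathbb L$. The extension is also separable, since $E^{1/p}=E(t^{1/p})$ and $t$ is not a $p$-th power in $\mathbb L$. ∎

*Proof of Theorem 5.* Put $N=d+n$ and $\ell=(\omega_1,\dots,\omega_d,u_1,\dots,u_n)$. Form the $N\times N$ matrix
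$$X=\begin{pmatrix}X_0&X_1\\0&1_n\end{pmatrix},\qquad X_0=\bigl(f_{\omega_i}^{(j)}\bigr),\quad X_1=\bigl(f_{u_i}^{(j)}\bigr),$$
where $j=0,\dots,d-1$ indexes the rows. By (5),
$$X^{(1)}=\Theta X,\qquad\Theta=\begin{pmatrix}\Theta_0&*\\0&1_n\end{pmatrix}\in\mathrm{Mat}_N(C[t]).$$
Here $\Theta_0$ is the companion matrix with last row $\kappa_d^{-1}(t-\theta,-\kappa_1,\dots,-\kappa_{d-1})$. In particular $\det\Theta=c(t-\theta)$ with $c\in C^\times$.

Each $\theta^{q^m}$ is transcendental over $\mathbb F_q$, so nonzero elements of $Q$ have neither zeros nor poles at these points.

*Step 1: for each $m\ge0$, the matrix $X^{-1}$ is regular at $\xi=\theta^{q^m}$, and its value there has image $\ker\ell^{(m)}$.*

The kernel of $X_0$ on $\mathbb L^d$ is twist-stable, so it is spanned by vectors $v\in Q^d$. For such a vector, the residue at $\theta$ of $\sum v_if_{\omega_i}=0$ gives $\sum v_i(\theta)\omega_i=0$. Hence $v=0$, and $X$ is invertible.

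Twisting multiplies $\Omega^{(-1)}\det X$ by $c$. By Lemma 6(i), this function lies in $c^{1/(q-1)}Q^\times$. Thus $\det X$ has a simple pole at $\xi$.

By (4), $X$ has at most a simple pole at $\xi$, and every row of its residue is a multiple of $\ell^{(m)}$. Choose a basis $v_1,\dots,v_N$ of $C^N$ with $v_2,\dots,v_N\in\ker\ell^{(m)}$. Let $T$ have columns $(t-\xi)v_1,v_2,\dots,v_N$. Then $XT$ is regular at $\xi$, and its determinant does not vanish there. The claim follows from $X^{-1}=T(XT)^{-1}$.

*Step 2: construction of the group.*

Let $\mathbf y$ be an $N\times N$ matrix of indeterminates. Let $Z\subseteq\mathrm{Mat}_N$ be the $E$-variety with ideal $I=\{P\in E[\mathbf y]:P(X)=0\}$. Its coordinate ring is $E[X]\subseteq\mathbb L$, so it is geometrically integral by Lemma 6(iii).

The ideal $J\subseteq\mathbb L[\mathbf y]$ of the translate $X^{-1}Z_{\mathbb L}$ is spanned by the polynomials $P(X\mathbf y)$ with $P\in I$. Twisting the coefficients of $P(X\mathbf y)$ gives $P^{(1)}(\Theta X\mathbf y)$. This lies in $J$, because $P^{(1)}(\Theta\mathbf y)\in I$. By Lemma 6(ii), there is a $Q$-variety $M\subseteq\mathrm{Mat}_N$ with
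$$M_{\mathbb L}=X^{-1}Z_{\mathbb L}.\tag{6}$$
It is geometrically integral and contains $1$. The points of $Z$ and $M$ have the same block shape as $X$.

For $P\in I$, the function $(x,y)\mapsto P(xy)$ vanishes on $Z\times_QM$. Indeed, the coordinate ring $E[X]\otimes_QQ[M]$ embeds in $\mathbb L\otimes_QQ[M]=\mathbb L[\mathbf y]/J$, where this function becomes $P(X\mathbf y)=0$. Thus $ZM\subseteq Z$, and (6) gives $MM\subseteq M$.

Put $G=M\cap\mathrm{GL}_N$, a dense open subset of $M$. For a geometric point $y$ of $G$, the closed subvariety $yG\subseteq G$ has full dimension, so it contains $1$. Hence $G$ is a group. Being geometrically integral, it is smooth and connected.

We now verify the hypotheses of Proposition 4, embedding $Q$ in $C$ by $t\mapsto\theta$. Hypothesis (c) holds because $\ell(V)=k\Lambda$.

*Step 3: hypothesis (a).*

By the Nullstellensatz there is an invertible matrix $x\in Z(\bar E)$. The coefficients of the minimal polynomials over $E$ of the entries of $x$ and $x^{-1}$ have only finitely many poles. Choose $m$ so that $\xi=\theta^{q^m}$ is not among them.

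Let $L$ be an algebraic closure of $C(\!(t-\xi)\!)$, with valuation ring $\mathcal O$ and residue field $C$. Embed $\mathbb L$ in $L$ by Laurent expansion, and choose an $E$-embedding of $\bar E$ in $L$. Then $x\in\mathrm{GL}_N(\mathcal O)$ and $Q\subseteq\mathcal O$. By (6) and Step 1,
$$X^{-1}x\in G(L)\cap\mathrm{Mat}_N(\mathcal O).\tag{7}$$
The reduction of this matrix has image $\ker\ell^{(m)}$ and satisfies the equations of $M$ with $t$ replaced by $\xi$. Take the $q^m$-th root of each entry. The resulting matrix $g$ has image $\ker\ell$ and satisfies the equations of $M$ with $t$ replaced by $\theta$. That is, $g\in M(C)=\overline{G(C)}$.

*Step 4: hypothesis (b).*

Suppose that $V'\subsetneq V$ is a $G$-stable $Q$-subspace and $0\ne v\in V'$. Put $f=\sum v_if_{\omega_i}$. By (7),
$$(f,f^{(1)},\dots,f^{(d-1)},0,\dots,0)^{\rm tr}=Xv\in XV'_L=xV'_L.$$
The last space is a proper subspace of $V_L$ defined over $\bar E$. So $f,\dots,f^{(d-1)}$ are linearly dependent over $\bar E$, and hence over $E$ by Lemma 6(iii). Clearing denominators, the functions $t^if^{(j)}$, for $i\ge0$ and $0\le j<d$, are linearly dependent over $C$.

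This is impossible. Since $\sum v_i(\theta)\omega_i\ne0$, formula (4) shows that $f^{(j)}$ has a pole at $\theta^{q^j}$, while all higher twists are regular there. Thus $f,f^{(1)},f^{(2)},\dots$ are linearly independent over $C$. By (5),
$$tf=\theta f+\kappa_1f^{(1)}+\dots+\kappa_df^{(d)}.$$
Hence $t^if^{(j)}$ is a $C$-linear combination of $f,\dots,f^{(di+j)}$ with nonzero last coefficient. The indices $di+j$ are distinct, so these combinations are independent.

*Step 5: conclusion.*

By Proposition 4, $\pi$ is dominant, so $\pi(G(L))$ is dense in $\mathrm{Mat}_{d\times n}(L)$. Suppose that a polynomial $P$ over $E$ vanishes at $X_1=\pi(X)$. Then $P\circ\pi\in I$, and (6) gives
$$0=P(\pi(Xy))=P\bigl(X_0\pi(y)+X_1\bigr)\qquad\text{for all }y\in G(L).$$
Since $X_0$ is invertible, $P=0$. ∎

## 4. From functions to numbers

Assume now that $\rho$ is defined over $\bar k$ and that $\exp(u_i)\in\bar k$. The field $C$ is also the completed algebraic closure of $\mathbb F_q(\!(1/\theta)\!)$, and $\bar k$ is the algebraic closure of $\mathbb F_q(\theta)$ in it. So the following result applies.

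**The ABP criterion** ([ABP, Theorem 3.1.1 and Proposition 3.1.3]). *Let $\Phi$ be a square matrix over $\bar k[t]$ whose determinant is a nonzero constant times a power of $t-\theta$. Let $\psi$ be a column vector over $\mathbb T$ with $\psi^{(-1)}=\Phi\psi$. Then $\psi$ is entire. For every row vector $\nu$ over $\bar k$ with $\nu\psi(\theta)=0$, there is a row vector $P$ over $\bar k[t]$ with $P(\theta)=\nu$ and $P\psi=0$.*

*Proof of Theorem 1.* We first show that the numbers
$$f_{u_i}^{(j)}(\theta)\qquad(1\le i\le n,\ 1\le j\le d)\tag{8}$$
are algebraically independent over $\bar k$.

Let $\phi$ be the column vector consisting of $1$ and the entries of $X_1$. By (5), $\phi^{(1)}=\Theta'\phi$, where $\Theta'$ is block triangular over $\bar k[t]$ with diagonal blocks $1,\Theta_0,\dots,\Theta_0$. Its determinant is $c^n(t-\theta)^n$. Hence
$$\psi=\Omega^n\phi^{(1)},\qquad\Phi=(t-\theta)^n(\Theta')^{-1}$$
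satisfy the hypotheses of the criterion. So does the vector of monomials of any degree $e$ in the entries of $\psi$, with the matrix $\operatorname{Sym}^e\Phi$.

A nontrivial polynomial relation of degree at most $e$ among the numbers (8), multiplied by $\Omega(\theta)^{ne}$, is a nontrivial linear relation among the values of these monomials at $\theta$. Lift it by the criterion, divide by $\Omega^{ne}$, and twist by $-1$. The result is a nontrivial algebraic relation over $\bar k[t]$ among the entries of $X_1$. This contradicts Theorem 5.

Now let $\delta$ be a biderivation. For $\beta\ne0$, the twisted polynomial $\beta\rho_\theta-\theta\beta$ has degree $\deg\beta+d$. Cancelling leading terms, we can therefore write uniquely
$$\delta_\theta=\sum_{j=1}^d\gamma_j\tau^j+\beta\rho_\theta-\theta\beta,\qquad\gamma_j\in C,\quad\beta\in C[\tau]\tau.$$
The vector $\gamma(\delta)=(\gamma_1,\dots,\gamma_d)$ depends linearly on $\delta$. Both $\gamma(\delta)$ and $\beta$ are defined over $\bar k$ if $\delta$ is. Moreover,
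$$F_\delta(z)=\sum_{j=1}^d\gamma_jf_z^{(j)}(\theta)+\beta(\exp z).\tag{9}$$
Indeed, (4) gives $f_{\theta z}^{(j)}(\theta)-\theta f_z^{(j)}(\theta)=(\exp z)^{q^j}$. So both sides of (9) are series of the form $\sum_{i\ge1}c_iz^{q^i}$ satisfying (1) for $a=\theta$, and that equation determines the $c_i$.

If $\gamma(\delta)=0$, then (9) and (1) give $\delta_a=\beta\rho_a-a\beta$ for all $a\in A$, so $\delta$ is zero in $H_{\rm DR}(\rho)$. Consequently $\gamma(\delta_1),\dots,\gamma(\delta_h)\in\bar k^d$ are linearly independent.

By (9), the numbers $F_{\delta_j}(u_i)$ are therefore, up to additive constants in $\bar k$, linearly independent $\bar k$-linear forms in the algebraically independent numbers (8). Hence they are algebraically independent. ∎

*Proof of Corollary 2.* (1) For $\delta_a=a-\rho_a$ we have $F_\delta(z)=z-\exp z$. The class of $\delta$ is nonzero, because a trivial class has $F_\delta=\beta\circ\exp$, which vanishes on $\Lambda$. Apply Theorem 1 with $h=1$.

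(2) Put $s=[K:k]$ and choose a $K$-basis $\lambda_1,\dots,\lambda_{r/s}\in\Lambda$ of $k\Lambda$. By Theorem 1, the $r^2/s$ numbers $F_{\delta_j}(\lambda_i)$ are algebraically independent. It remains to show that their $\bar k$-span contains $F_\delta(\omega)$ for every $\omega\in\Lambda$ and every $\delta$ defined over $\bar k$.

By (1), $F_\delta$ is $A$-linear on $\Lambda$. Also, $a\omega\in\sum_i\operatorname{End}(\rho)\lambda_i$ for some nonzero $a\in A$. So we may assume that $\omega=c\lambda_i$ with $c\in\operatorname{End}(\rho)$.

Write $\exp(cz)=\varepsilon(\exp z)$ with $\varepsilon\in\bar k[\tau]$. Then $\delta'_a=\delta_a\varepsilon$ is a biderivation over $\bar k$, and $F_{\delta'}(z)=F_\delta(cz)$. Since the $\delta_j$ span $H_{\rm DR}(\rho)$, the vector $\gamma(\delta')$ lies in the $C$-span of the $\gamma(\delta_j)$, and hence in their $\bar k$-span. By (9), $F_\delta(c\lambda_i)=F_{\delta'}(\lambda_i)$ is a $\bar k$-linear combination of the $F_{\delta_j}(\lambda_i)$. ∎
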